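\documentclass[reqno,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage[headings]{fullpage}
\usepackage{hyperref}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{rem}[theorem]{Remark}
\newtheorem{thmx}{Theorem}
\renewcommand{\thethmx}{\Alph{thmx}}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\E}{\mathbb E}
\renewcommand{\P}{\mathbb P}
\newcommand{\ind}{\mathbf 1}
\newcommand{\dd}{\mathrm d}
\newcommand{\eps}{\varepsilon}
\newcommand{\ee}{\mathbf e}

\begin{document}

\title[Absolute continuity without higher integrability]{Absolute continuity does not imply higher integrability for smooth iterated function systems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the integrability of the stationary density of an iterated function system. Kittle and Kogler recently proved that an absolutely continuous self-similar measure has a density in $L^p$ for some $p>1$. We show that this fails for smooth non-conformal systems. For every $r<\infty$ we construct ten $C^r$ contractions of a planar rectangle whose stationary measure is absolutely continuous, with a density outside any prescribed Orlicz class smaller than $L^1$. The examples are $C^r$-close to diagonal affine systems. They belong to a family in which nine more derivatives restore the $L^p$ bound. We also give $C^\infty$ examples in dimension three, made of $1$-Lipschitz maps which contract on average.
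\end{abstract}

\maketitle

\section{Introduction}

An iterated function system (or IFS) is a finite family of contractions together with a probability vector. Composing the maps at random gives a Markov chain with a unique stationary measure \cite{Hut81}. When the maps are similarities this measure is called self-similar, and Bernoulli convolutions are the best known example.

\medskip

When the images of the maps overlap, it is hard to decide whether the stationary measure has a density. In the self-similar case, the known proofs of absolute continuity tend to give more. Transversality produces densities in $L^2$ \cite{Sol95,PS96}, convolution arguments produce densities in $L^p$ for some $p>1$ \cite{SS16}, and entropy arguments produce densities in $L\log L$ \cite{Var19}. For algebraic Bernoulli convolutions outside the Salem case, the exact range of exponents $p$ is identified in \cite{CFMZ26}.

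\medskip

Kittle and Kogler \cite{KK26} found a general reason for this: every absolutely continuous self-similar measure has a density in $L^p$ for some $p>1$. Their theorem has no arithmetic or separation hypothesis, and its statement makes sense for any IFS. The proof, however, needs the images of a ball to remain round. This leaves two questions about general smooth systems.
\begin{itemize}
\item[(A)] Does an absolutely continuous stationary measure always have a density in $L^p$ for some $p>1$?
\item[(B)] If not, does some weaker gain always hold? For instance, is the entropy of the density always finite?
\end{itemize}

\medskip

We answer both questions negatively, in the plane and in every finite smoothness class. No integrability beyond $L^1$ follows from absolute continuity. We also show that, in the family containing our examples, the answer depends on how the smoothness of the maps compares with the ratio of their two contraction rates. We do not settle the questions for affine maps or for uniformly contracting $C^\infty$ maps.

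\medskip

The examples have a Liouville translation parameter. Its rational approximations resonate with certain rare words, and each resonance creates a very high peak of the density. The main estimate, Proposition~\ref{prop:incr}, shows that all other words together contribute summable fluctuations. This includes the words obtained by shortening a resonant one.

\section{Model and results}

\subsection{Definition and previous results}

Let $\Omega\subset\R^d$ be a compact box. A \emph{$C^r$ system} on $\Omega$ is a finite family of injective $C^r$ maps $\phi_i\colon\Omega\to\Omega$ with nowhere vanishing Jacobian, together with weights $p_i>0$ summing to one. It is a \emph{$C^r$ IFS} if every $\phi_i$ has Lipschitz constant smaller than one. It \emph{contracts on average} if $\sum_ip_i\operatorname{Lip}(\phi_i)<1$. In both cases there is a unique probability measure $\nu$ on $\Omega$ such that
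\begin{equation}\label{stat}
\nu=\sum_i p_i\,(\phi_i)_*\nu .
\end{equation}
It is the law of $\lim_n\phi_{i_0}\circ\dots\circ\phi_{i_n}(x)$, where the $i_k$ are independent with law $(p_i)$ and $x\in\Omega$ is arbitrary.

\begin{thmx}[{\cite[Theorem 1.1]{KK26}}]\label{thm:KK}
If the stationary measure of finitely many contracting similarities of $\R^d$ is absolutely continuous, then its density belongs to $L^p$ for some $p>1$.
\end{thmx}

The proof rests on the following inequality, valid for all small balls $B$ and all $E\subset B$:
\begin{equation}\label{weakA}
\nu(E)\le \omega\big(C|E|/|B|\big)\,\nu(2B),\qquad\text{where}\quad \omega(h)\coloneqq\sup\{\nu(E')\colon |E'|\le h\}.
\end{equation}
This is a weak $A_\infty$ condition \cite{Spa12}, and a stopping time argument in the tradition of \cite{Geh73} turns it into an $L^p$ bound.

\subsection{Absence of any gain in the plane}

We call \emph{gauge} a convex function $\Phi\colon[0,\infty)\to[0,\infty)$ with $\Phi(0)=0$ and $\lim_{u\to\infty}\Phi(u)/u=\infty$. By the de la Vall\'ee Poussin criterion, every probability density $f$ satisfies $\int\Phi(f)<\infty$ for some gauge. Our main result is that no gauge works for all stationary densities.

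\begin{theorem}\label{thm:main}
For every integer $r\ge1$ and every gauge $\Phi$, there is a $C^r$ IFS of ten maps on $[0,4]\times[0,1]$ whose stationary measure is absolutely continuous, with a density $f$ such that
\begin{equation}\label{infinite}
\int\Phi(f)=\infty .
\end{equation}
In particular, there is such an IFS for which $\int f\log f=\infty$, so that $f\notin L^p$ for every $p>1$.
\end{theorem}

\begin{rem}
Taking products with the dyadic IFS on $[0,1]$ gives examples in every dimension $d\ge2$. For a $C^2$ IFS on an interval, bounded distortion yields \eqref{weakA} and the proof of Theorem~\ref{thm:KK} applies. So for $r\geq 2$ the dimension cannot be lowered.
\end{rem}

\subsection{A family of skew products and the role of smoothness}\label{sec:family}

Fix an integer $\chi\ge10$ and set
\[
\lambda\coloneqq2^{-1/\chi},\qquad s\coloneqq\sqrt\lambda,\qquad I_n\coloneqq\lambda^n[s,1],\qquad K\coloneqq\{0\}\cup\bigcup_{n\ge0}I_n .
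\]
The intervals $I_n$ are separated by gaps. Consider the three similarities
\[
g_0(y)=\lambda y,\qquad g_1(y)=s+(1-s)y,\qquad g_2(y)=s+s(1-s)y .
\]
Their ratios $\pi_0,\pi_1,\pi_2$ add up to one.

We say that a triple $(\eta,c,\rho)$ is \emph{admissible} if $\eta\in(0,1)$, $c\in[0,1]$, and $\rho\colon\R\to[\frac12,1]$ is a $C^1$ function such that $\rho(0)=1$, $|\rho'|\le\frac18$, and $\rho$ takes a constant value $\rho_n$ on each $I_n$. To such a triple we associate the maps
\begin{equation}\label{maps}
\phi_{a,\eps,v}(x,y)\coloneqq
\begin{cases}
\big(\tfrac12x+\eps,\ g_0(y)\big)&\text{if }a=0,\\[2pt]
\big(\tfrac12\rho(y)\,x+\eps+cv,\ g_a(y)\big)&\text{if }a\in\{1,2\},
\end{cases}
\end{equation}
where $\eps,v\in\{0,1\}$. The three indices are drawn independently: $a$ has law $(\pi_0,\pi_1,\pi_2)$, the digit $\eps$ equals $1$ with probability $\frac{1+\eta}2$, and $v$ is a fair bit. The first line of \eqref{maps} does not involve $v$, so there are ten maps.

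Each map sends $[0,4]\times[0,1]$ injectively into itself and has positive Jacobian. The Lipschitz constant is $\lambda$ if $a=0$ and at most $\frac34$ otherwise. Hence \eqref{maps} is an IFS, which is as smooth as $\rho$. We write $\nu$ for its stationary measure. The integer $\chi$ is the ratio of the two contraction exponents of $\phi_{0,\eps,v}$.

\begin{theorem}\label{thm:family}
Let $\chi\ge10$.
\begin{enumerate}
\item[(i)] For every gauge $\Phi$ and every $\delta>0$ there is an admissible triple with $\|\rho-1\|_{C^{\chi-9}}\le\delta$ for which $\nu$ is absolutely continuous and its density satisfies \eqref{infinite}.
\item[(ii)] If $(\eta,c,\rho)$ is admissible, $\rho$ is of class $C^{\chi}$ and $\nu$ is absolutely continuous, then the density of $\nu$ belongs to $L^p$ for some $p>1$.
\end{enumerate}
\end{theorem}

Theorem~\ref{thm:main} follows from item (i) with $\chi=r+9$. When $\rho\equiv1$ the maps are affine with diagonal linear parts. The examples are therefore arbitrarily $C^r$-close to diagonal self-affine systems.

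\subsection{Infinitely differentiable systems}

By item (ii), the family \eqref{maps} contains no $C^\infty$ example. Such examples exist if some of the maps are allowed to have a neutral direction.

\begin{theorem}\label{thm:smooth}
For every gauge $\Phi$ there is a $C^\infty$ system on $[0,4]\times[0,1]^2$, made of $1$-Lipschitz maps and contracting on average, whose stationary measure is absolutely continuous with a density satisfying \eqref{infinite}.
\end{theorem}

\begin{rem}
All our examples use a function which is locally constant near almost every point of the support of $\nu$ without being constant. The method therefore says nothing about affine or real-analytic systems.
\end{rem}

\subsection{The mechanism and its relation to earlier methods}

We first describe the construction informally. Suppose that $c$ is extremely close to a fraction with denominator $q$. For a long time, the horizontal positions of the pieces of $\nu$ then lie almost exactly on a lattice whose mesh is $1/q$ times the width of a piece. A run of letters $a=0$ of length larger than $\log_2q$ exposes the bias of the digits $\eps$ at scales below this mesh.

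If $q$ is typical, the lattice is out of phase with the binary digits and the bias is averaged out. We choose one value $\rho_n$ so that runs of length \emph{exactly} $n$ are in phase. The factor $\rho_n$ acts at the beginning of the run but depends on where the run ends. Shorter runs, which are far more frequent, therefore stay out of phase. Thus high peaks of the density need not come with a larger mass of lower peaks, as they must under \eqref{weakA}.

\medskip

Several ingredients of the proof are known. The parameter $c$ is drawn from a measure of the kind constructed by Kaufman on well approximable numbers \cite{Kau81} and by Bluhm on Liouville numbers \cite{Blu00}. Lemma~\ref{lem:kaufman} is a version of Kaufman's estimate. Nearly rational parameters have been used to produce singular self-similar measures, see \cite{SV19}. Convolving a measure of nearly full dimension with a measure that has Fourier decay is the idea of \cite{Shm14}. Proving absolute continuity by summing $L^1$ increments over scales is done in \cite{Kit24,JS26}. The proof of Theorem~\ref{thm:family}(ii) follows that of \cite{KK26}, with balls replaced by suitable rectangles.

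\subsection{Organization of the paper}

Section~\ref{sec:constr} describes the conditional measures of $\nu$ on horizontal lines and constructs the parameters. Section~\ref{sec:proof} proves Theorem~\ref{thm:family}(i). Section~\ref{sec:rest} proves Theorem~\ref{thm:family}(ii) and Theorem~\ref{thm:smooth}.

\subsection{Notation}

We write $|E|$ for Lebesgue measure, $\ee(x)\coloneqq e^{2\pi ix}$, and $\hat\mu(\xi)\coloneqq\int\ee(-\xi x)\mu(\dd x)$. The $C^r$ norm is the largest supremum norm of a derivative of order at most $r$. In Sections~\ref{sec:constr} and~\ref{sec:proof}, the letter $C$ denotes constants depending only on $\chi$.

\section{Construction of the examples}\label{sec:constr}

\subsection{The fiber measures}

We have $K\cup sK=[0,1]$ and $K\cap sK$ is countable. Hence $g_1K\cup g_2K=I_0$, while $g_0K=K\setminus I_0$. The three sets $g_aK$ thus cover $K$ and have countable intersections. Since $\pi_a$ is the ratio of $g_a$, the normalized Lebesgue measure on $K$ is stationary for the maps $g_a$ with weights $\pi_a$.

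Let $(a_k,\eps_k,v_k)_{k\ge0}$ be independent copies of the index in \eqref{maps}, and write $\mathbf a=(a_k)_{k\geq 0}$. Let $(X,Y)$ be the corresponding point, which has law $\nu$. By the previous paragraph, $Y$ is uniform on $K$, and $Y$ and $\mathbf a$ determine each other almost surely. Moreover $Y\in I_n$ when $\mathbf a$ begins with exactly $n$ zeros.

We say that \emph{an $n$-block starts at $t$} if
\[
a_t\ne0,\qquad a_{t+1}=\dots=a_{t+n}=0,\qquad a_{t+n+1}\ne0 .
\]
This event has probability $(1-\lambda)^2\lambda^n$. Set $\varrho_t\coloneqq\rho_n$ if an $n$-block starts at $t$, and $\varrho_t\coloneqq1$ if $a_t=0$. Iterating \eqref{maps} gives
\begin{equation}\label{series}
X=\sum_{k\ge0}\Lambda_k\big(\eps_k+c\,v_k\ind_{\{a_k\ne0\}}\big),\qquad\text{where}\quad \Lambda_k\coloneqq2^{-k}\prod_{t<k}\varrho_t .
\end{equation}
The $\Lambda_k$ do not depend on the digits $\eps,v$, and they satisfy
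\begin{equation}\label{ratios}
\tfrac14\le\Lambda_{k+1}/\Lambda_k\le\tfrac12 .
\end{equation}
Let $\nu_{\mathbf a}$ be the conditional law of $X$ given $\mathbf a$. It is an infinite convolution supported in $[0,4]$.

If $\nu_{\mathbf a}$ has a density $f_{\mathbf a}$ for almost every $\mathbf a$, then $\nu$ is absolutely continuous by Fubini's theorem. Its density satisfies $f(\cdot,Y)=f_{\mathbf a}/|K|$. Since $|K|\le1$ and $\Phi(u)/u$ is nondecreasing, we then have
\begin{equation}\label{fiberPhi}
\int\Phi(f)=|K|\;\E\int\Phi\big(f_{\mathbf a}/|K|\big)\ \ge\ \E\int\Phi(f_{\mathbf a}).
\end{equation}

\subsection{Choice of the parameters}

Set $r\coloneqq\chi-9$, and fix a gauge $\Phi$ and $\delta\in(0,\frac18]$. Define $\theta$ and $\eta$ in $(0,1)$ by
\begin{equation}\label{defeta}
\theta^2=\frac{1+\lambda}2,\qquad(1+\eta^2)^6=\frac1\theta .
\end{equation}
Note that $\theta\ge\sqrt\lambda\ge2^{-1/4}$. For $j\ge1$ choose an integer $L_j$ such that
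\begin{equation}\label{defL}
U_j\coloneqq\tfrac1{30}\,e^{\eta^2L_j/8}\ge1\qquad\text{and}\qquad\Phi(U_j)\ge4^jU_j .
\end{equation}
Fix a $C^\infty$ function $\zeta\colon\R\to[0,1]$ which equals $1$ on $I_0$ and is supported in $(s^{3/2},s^{-1/2})$. The functions $\zeta(\lambda^{-n}\,\cdot)$ have disjoint supports.

We now choose integers $n_1<n_2<\cdots$ recursively. Set $T_0\coloneqq0$ and $\Delta_0\coloneqq1$. For $j\ge1$ set
\begin{equation}\label{params}
\begin{gathered}
Q_j\coloneqq2^{n_j-L_j},\qquad H_j\coloneqq\lceil\lambda^{-8n_j}\rceil,\qquad T_j\coloneqq\lfloor2^{-j}\lambda^{-n_j}\rfloor,\qquad\Delta_j\coloneqq2^{-3T_j},\\
P_j\coloneqq\tfrac12\Delta_{j-1}Q_j,\qquad W_j\coloneqq\max\{W\in\Z\colon\theta^W\ge\lambda^{6n_j}\}.
\end{gathered}
\end{equation}
As $n_j\to\infty$ with the earlier choices fixed, $W_j$ grows linearly and $T_j$ grows exponentially. Also $H_j/Q_j\le2^{L_j+1}\lambda^{(r+1)n_j}$, because $\lambda^{r+9}=\frac12$. We may therefore take $n_j$ so large that $P_j$ is a positive integer and
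\begin{gather}
T_j>T_{j-1},\qquad T_j\ge n_j+2,\qquad W_j\ge12\,T_{j-1},\label{cond1}\\
H_j/Q_j\le\eta^2,\qquad\|\zeta\|_{C^r}\,\lambda^{-rn_j}H_j/Q_j\le2^{-j}\delta .\label{cond2}
\end{gather}
One more lower bound on $n_j$ is imposed in Lemma~\ref{lem:kaufman}.

All the numbers introduced so far are deterministic. The remaining parameters are random. Let $q_j$ be uniform on $\{Q_j+1,\dots,Q_j+H_j\}$ and let $b_j$ be uniform on $\{0,\dots,P_j-1\}$. These variables are independent of each other and of $(a_k,\eps_k,v_k)_{k\ge0}$. Define
\begin{equation}\label{defrho}
\rho(y)\coloneqq1-\sum_{j\ge1}\Big(1-\frac{Q_j}{q_j}\Big)\zeta(\lambda^{-n_j}y).
\end{equation}
By \eqref{cond2} the series converges in $C^r$, and
\begin{equation}\label{rhobounds}
\|\rho-1\|_{C^r}\le\delta,\qquad(1+\eta^2)^{-1}\le\rho\le1,\qquad q_j\le 2Q_j .
\end{equation}
We have $\rho_{n_j}=Q_j/q_j$, and $\rho_n=1$ for all other $n$. In particular
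\begin{equation}\label{integer}
2^n/\rho_n\in\Z\qquad\text{for every }n\ge0 .
\end{equation}
Finally set $c_0\coloneqq0$ and
\[
c_j\coloneqq\frac{\lceil q_jc_{j-1}\rceil+b_j}{q_j}.
\]
Then $0\le c_j-c_{j-1}\le P_j/q_j\le\Delta_{j-1}/2$. Since $\Delta_j\le\Delta_{j-1}/2$, the limit $c\coloneqq\lim_jc_j$ exists and
\begin{equation}\label{approx}
0\le c-c_j\le\Delta_j\qquad\text{for every }j\ge0 .
\end{equation}
Thus $(\eta,c,\rho)$ is admissible for every realization of $(q_j,b_j)_{j\ge1}$.

\subsection{A Fourier estimate for the translation parameter}

The number $c_j$ has a denominator of size $Q_j$. Because the denominator is random, the Fourier transform of the law of $c$ is nevertheless small at frequencies far beyond $Q_j$. Let $\mathcal F_j\coloneqq\sigma(q_i,b_i\colon i\le j)$.

\begin{lemma}\label{lem:kaufman}
If $n_j$ is large enough in terms of $\chi$, $j$, $L_j$ and $T_{j-1}$, then for all real $\Xi$ with $0<|\Xi|\le4^{W_j+2}$ we have
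\begin{equation}\label{kaufman}
\big|\E[\ee(c\,\Xi)\mid\mathcal F_{j-1}]\big|\le\frac2{\Delta_{j-1}|\Xi|}+\lambda^{6n_j}.
\end{equation}
\end{lemma}

\begin{proof}
By \eqref{approx}, replacing $c$ by $c_j$ changes the left-hand side by at most $2\pi4^{W_j+2}\Delta_j$. This is at most $\frac12\lambda^{6n_j}$ for large $n_j$, since $W_j\le Cn_j$ and $T_j$ grows exponentially.

Condition further on $q_j=q$, and let $z(q)$ be a multiple of $q$ nearest to $\Xi$. The average over $b_j$ is a geometric sum, so
\begin{equation}\label{geom}
\big|\E[\ee(c_j\Xi)\mid\mathcal F_{j-1},\,q_j=q]\big|\le\min\Big(1,\frac{q}{2P_j|\Xi-z(q)|}\Big)\le\min\Big(1,\frac2{\Delta_{j-1}|\Xi-z(q)|}\Big).
\end{equation}
We average this over the $H_j$ values of $q$. Those with $z(q)=0$ contribute at most the first term in \eqref{kaufman}.

For the other values, $z=z(q)$ is a nonzero integer with $|z-\Xi|\le Q_j$, and hence $|z|\le e^{Cn_j}$. A given $z$ arises only from values of $q$ which divide it. The number of divisors of $z$ is $O_\gamma(|z|^\gamma)$ for every $\gamma>0$ \cite[Theorem 315]{HW}, so it is at most $C\lambda^{-n_j}$. These values of $q$ therefore contribute at most
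\[
\frac{C\lambda^{-n_j}}{H_j}\sum_{z\colon|z-\Xi|\le Q_j}\min\Big(1,\frac2{\Delta_{j-1}|\Xi-z|}\Big)\le\frac{Cn_j\lambda^{7n_j}}{\Delta_{j-1}} .
\]
This is at most $\frac12\lambda^{6n_j}$ for large $n_j$.
\end{proof}

From now on the $n_j$ are fixed so that \eqref{cond1}, \eqref{cond2} and \eqref{kaufman} hold for every $j$.

\section{Proving Theorem~\ref{thm:family}(i)}\label{sec:proof}

\subsection{Reduction to two estimates}

The first estimate says that an early $n_j$-block concentrates the fiber measure on a very small set. Let
\[
B_j\coloneqq\{\text{an $n_j$-block starts at some time }t<T_j\}.
\]

\begin{lemma}\label{lem:peak}
We have $\P(B_j)\ge(1-\lambda)^22^{-j-2}$. For every realization of the parameters and almost every $\mathbf a\in B_j$, there is a Borel set $F\subset[0,4]$ such that
\[
\nu_{\mathbf a}(F)\ge\frac12\qquad\text{and}\qquad|F|\le\frac1{2U_j}.
\]
\end{lemma}

The second estimate says that, without such blocks, the fiber measure changes very little from one scale to the next. Fix a Schwartz function $\varphi$ with $\ind_{[-1,1]}\le\hat\varphi\le\ind_{[-2,2]}$, and write $\varphi_\ell(x)\coloneqq\ell^{-1}\varphi(x/\ell)$. Set
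\begin{align*}
D_t&\coloneqq\big\|\nu_{\mathbf a}*(\varphi_{\Lambda_{t+1}}-\varphi_{\Lambda_t})\big\|_1,\\
G_j&\coloneqq\{\text{no $n_i$-block with $i\ge j$ starts at a time }t<12\,T_j\}.
\end{align*}
The event $G_j$ depends only on $\mathbf a$. In the next statement, the expectation is over both $\mathbf a$ and the parameters.

\begin{proposition}\label{prop:incr}
For every $j\ge2$ and every integer $t$ with $12\,T_{j-1}\le t<12\,T_j$,
\[
\E\big[D_t\ind_{G_j}\big]\le C\,\theta^{\min(t,W_j)/3}.
\]
\end{proposition}

Before proving these two statements, we deduce the theorem from them.

\begin{proof}[Proof of Theorem~\ref{thm:family}(i)]
By \eqref{params} we have $\theta^{W_j/3}\le C\lambda^{2n_j}$ and $T_j\le\lambda^{-n_j}$. Proposition~\ref{prop:incr} thus gives
\[
\E\Bigg[\sum_{j\ge2}\ind_{G_j}\sum_{t=12T_{j-1}}^{12T_j-1}D_t\Bigg]\le C\sum_{t\ge0}\theta^{t/3}+C\sum_{j\ge2}\lambda^{n_j}<\infty .
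\]
A union bound gives
\[
\P(G_j^{\mathsf c})\le\sum_{i\ge j}12\,T_j\lambda^{n_i}\le12\sum_{i\ge j}T_i\lambda^{n_i}\le 24\cdot2^{-j}.
\]
By the Borel--Cantelli lemma, $G_j$ holds for all large $j$ almost surely. Each $D_t$ is at most $2\|\varphi\|_1$, so $\sum_tD_t<\infty$ almost surely.

On that event $\nu_{\mathbf a}*\varphi_{\Lambda_t}$ converges in $L^1$. It also converges to $\nu_{\mathbf a}$ as a distribution, so $\nu_{\mathbf a}$ has a density. By Fubini's theorem we can fix a realization of the parameters for which $\nu_{\mathbf a}$ has a density $f_{\mathbf a}$ for almost every $\mathbf a$. For this realization $\nu$ is absolutely continuous, and $\|\rho-1\|_{C^r}\le\delta$ by \eqref{rhobounds}.

For $\mathbf a\in B_j$, apply Jensen's inequality on the set $F$ of Lemma~\ref{lem:peak}. With \eqref{defL} and the monotonicity of $\Phi(u)/u$, this gives
\[
\int\Phi(f_{\mathbf a})\ge|F|\,\Phi\Big(\frac1{2|F|}\Big)\ge\frac{\Phi(U_j)}{2U_j}\ge\frac{4^j}2 .
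\]
By \eqref{fiberPhi} we obtain $\int\Phi(f)\ge(1-\lambda)^22^{j-3}$ for every $j$, which proves \eqref{infinite}.
\end{proof}

\subsection{Proof of Lemma~\ref{lem:peak}}

We drop the index $j$ from $n_j$, $L_j$, $T_j$, $Q_j$ and $q_j$. Two $n$-blocks which start at different times have disjoint runs of zeros. They therefore occur together with probability at most $(1-\lambda)^2\lambda^{2n}$. Since $2^{-j-1}\le T\lambda^n\le2^{-j}$, Bonferroni's inequality gives
\[
\P(B_j)\ge(1-\lambda)^2\big(T\lambda^n-\tfrac12T^2\lambda^{2n}\big)\ge(1-\lambda)^22^{-j-2}.
\]

Now suppose that an $n$-block starts at $t<T$. Set $m\coloneqq n-L$ and $\xi\coloneqq q/\Lambda_t$. By \eqref{ratios} and \eqref{rhobounds} we have $1\le\xi\le2Q\,4^T$. We compute $\xi X$ modulo one by splitting \eqref{series} into three parts.

\medskip

\noindent\emph{The terms $k\le t$.} We claim that $\Lambda_k/\Lambda_t=\prod_{i=k}^{t-1}(2/\varrho_i)$ is an integer. Suppose that an $n'$-block starts at some $i\in[k,t)$. Then $i+n'<t$, because $a_t\ne0$. The indices $i,\dots,i+n'$ contribute the factor $2^{n'+1}/\rho_{n'}$, which is an integer by \eqref{integer}. Every index not accounted for in this way contributes a factor $2$. This proves the claim.

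It follows that $\xi\Lambda_k\in q\Z$. Since $qc_j\in\Z$, these terms would add up to an integer if $c$ were replaced by $c_j$. By \eqref{approx} and \eqref{cond1}, the error made in this replacement is nonnegative and at most
\[
2\xi\Delta_j\le2^{2+n-L-T}\le2^{-L}.
\]

\noindent\emph{The terms $t<k\le t+n$.} For $1\le i\le n+1$ we have
\begin{equation}\label{resonance}
\xi\Lambda_{t+i}=q\,2^{-i}\rho_n=2^{m-i}.
\end{equation}
For $i\le n$ we have $a_{t+i}=0$, so the parameter $c$ does not appear in these terms. They add up to an integer plus $\sum_{i=1}^L\eps_{t+m+i}2^{-i}$.

\medskip

\noindent\emph{The terms $k>t+n$.} By \eqref{ratios} and \eqref{resonance}, their sum lies between $0$ and $4\xi\Lambda_{t+n+1}=2\cdot2^{-L}$.

\medskip

Altogether we have shown that
\begin{equation}\label{modone}
\xi X\in\Z+\sum_{i=1}^L\eps_{t+m+i}2^{-i}+[0,3\cdot2^{-L}].
\end{equation}
Let $\mathcal T$ be the set of words in $\{0,1\}^L$ with at least $(\frac12+\frac\eta4)L$ ones. Hoeffding's inequality for fair bits gives $\#\mathcal T\le2^Le^{-\eta^2L/8}$. For the biased bits it shows that $(\eps_{t+m+i})_{i=1}^L\in\mathcal T$ with probability at least $1-e^{-\eta^2L/8}\ge\frac12$. Set
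\[
F\coloneqq\Big\{x\in[0,4]\colon\ \xi x\in\Z+\sum_{i=1}^Lw_i2^{-i}+[0,3\cdot2^{-L}]\ \text{ for some }w\in\mathcal T\Big\}.
\]
Then $\nu_{\mathbf a}(F)\ge\frac12$ by \eqref{modone}. The condition on $\xi x$ defines a $1$-periodic set with measure at most $3e^{-\eta^2L/8}$ per period. Hence
\[
|F|\le(4+\xi^{-1})\cdot3e^{-\eta^2L/8}\le15\,e^{-\eta^2L/8}=\frac1{2U_j}.\tag*{\qed}
\]

\subsection{Proof of Proposition~\ref{prop:incr}}

Set $W\coloneqq\min(t,W_j)$. By \eqref{cond1} we have $12\,T_{j-1}\le W\le W_j$, and therefore
\begin{equation}\label{window}
\Delta_{j-1}^{-1}\le2^{W/4}\qquad\text{and}\qquad\lambda^{6n_j}\le\theta^W .
\end{equation}

\noindent\emph{Step 1: keeping only $W$ digits.}
Let $t_0\coloneqq t-W$ and $\ell_k\coloneqq\Lambda_{t_0+k}/\Lambda_{t_0}$ for $0\le k\le W+1$. Given $\mathbf a$ and the parameters, let $\alpha$ and $\sigma$ be the laws of
\[
\sum_{k<W}\ell_k\,\eps_{t_0+k}\qquad\text{and}\qquad V\coloneqq\sum_{k<W}\ell_k\,v_{t_0+k}\ind_{\{a_{t_0+k}\ne0\}}
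\]
respectively. Both are supported in $[0,2]$. Let $\mu$ be the convolution of $\alpha$ with the law of $cV$, and let $\psi\coloneqq\varphi_{\ell_{W+1}}-\varphi_{\ell_W}$.

By \eqref{series}, the dilation of $\nu_{\mathbf a}$ by $1/\Lambda_{t_0}$ is the convolution of $\mu$ with a probability measure. Such a convolution does not increase $L^1$ norms, so $D_t\le\|\mu*\psi\|_1$. We apply the Cauchy--Schwarz inequality on $[-1,5]$ and use the decay of $\varphi$ outside this interval. Since $\ell_W\le2^{-W}$, we get
\begin{equation}\label{L1L2}
D_t\le\sqrt6\,\|\mu*\psi\|_2+\int_{|x|>1}|\psi|\le\sqrt6\,\|\mu*\psi\|_2+C2^{-W}.
\end{equation}
We have $|\hat\psi|\le1$, and by \eqref{ratios} the function $\hat\psi$ vanishes outside $\mathcal A\coloneqq\{\xi\colon1\le\ell_W|\xi|\le8\}$. Plancherel's theorem gives
\begin{equation}\label{planch}
\|\mu*\psi\|_2^2\le\int_{\mathcal A}|\hat\alpha(\xi)|^2\,|\hat\sigma(c\xi)|^2\,\dd\xi .
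\end{equation}
The next two steps use the following consequence of $\ell_{k+1}\le\ell_k/2$. For $1\le h\le W$,
\begin{equation}\label{separated}
\text{the $2^h$ sums }\sum_{k<h}\ell_kw_k,\quad w\in\{0,1\}^h,\quad\text{are at mutual distance at least }2\ell_h .
\end{equation}

\noindent\emph{Step 2: the total mass of $|\hat\alpha|^2$.}
We bound $\ind_{\mathcal A}(\xi)$ by $Ce^{-\pi\ell_W^2\xi^2}$. With \eqref{separated} for $h=W$, this gives
\[
\int_{\mathcal A}|\hat\alpha|^2\le\frac C{\ell_W}\sum_{x,x'}\alpha(x)\alpha(x')e^{-\pi(x-x')^2/\ell_W^2}\le\frac C{\ell_W}\sum_x\alpha(x)^2=\frac C{\ell_W}\Big(\frac{1+\eta^2}2\Big)^W,
\]
where the sums run over the atoms of $\alpha$. By \eqref{rhobounds} we have $1/\ell_W\le2^W(1+\eta^2)^W$. With \eqref{defeta} we obtain the deterministic bound
\begin{equation}\label{mass}
\int_{\mathcal A}|\hat\alpha|^2\le C(1+\eta^2)^{2W}=C\,\theta^{-W/3}.
\end{equation}

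\noindent\emph{Step 3: averaging over $c$.}
Let $\mathcal G$ be the $\sigma$-algebra generated by $\mathbf a$ and $\mathcal F_{j-1}$. On $G_j$, the factors $\varrho_0,\dots,\varrho_t$ involve no $q_i$ with $i\ge j$. On this event the numbers $\ell_k$, the set $\mathcal A$ and the measures $\alpha$ and $\sigma$ are therefore $\mathcal G$-measurable. This is the only place where $G_j$ is used.

Let $V,V'$ be independent with law $\sigma$. For $\xi\in\mathcal A$, the quantity $|\hat\sigma(c\xi)|^2$ is the average of $\ee(c\,\Xi)$ over $V$ and $V'$, where $\Xi\coloneqq\xi(V-V')$. Set $h\coloneqq\lfloor W/2\rfloor$, and let $R$ be the number of $k<h$ with $a_{t_0+k}\ne0$.

Condition on $V'$ and on the terms of $V$ with $k\ge h$. By \eqref{separated}, at most one of the $2^R$ equally likely values of the remaining sum gives $|V-V'|<\ell_h$. This event thus has probability at most $2^{-R}$. Outside it,
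\[
2^{W/2}\le\frac{\ell_h}{\ell_W}\le|\Xi|\le\frac{16}{\ell_W}\le4^{W_j+2}.
\]
Since $\mathbf a$ is independent of the parameters, Lemma~\ref{lem:kaufman} applies conditionally on $\mathcal G$. Using \eqref{window} and $\theta\ge2^{-1/4}$, we find that on $G_j$, for every $\xi\in\mathcal A$,
\begin{equation}\label{decay}
\E\big[|\hat\sigma(c\xi)|^2\ \big|\ \mathcal G\big]\le2^{-R}+2\cdot2^{-W/4}+\lambda^{6n_j}\le2^{-R}+3\theta^W .
\end{equation}

\noindent\emph{Step 4: conclusion.}
Each letter is nonzero with probability $1-\lambda$, so $\E[2^{-R}]=(\frac{1+\lambda}2)^h\le\theta^{W-1}$. Combining \eqref{planch}, \eqref{mass} and \eqref{decay} gives
\[
\E\big[\|\mu*\psi\|_2^2\,\ind_{G_j}\big]\le C\theta^{-W/3}\,\theta^W=C\theta^{2W/3}.
\]
The proposition follows from \eqref{L1L2} and the Cauchy--Schwarz inequality.\qed

\section{Proof of the remaining results}\label{sec:rest}

\subsection{Proof of Theorem~\ref{thm:family}(ii)}

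Here constants may depend on the system. The derivatives of $\rho$ of orders $1,\dots,\chi$ vanish on every $I_n$, and hence at $0$. Taylor's formula gives
\begin{equation}\label{flat}
|1-\rho(\lambda^ky)|\le C_0\lambda^{\chi k}=C_02^{-k}\qquad\text{for }y\in[0,1],\ k\ge0 .
\end{equation}

\noindent\emph{The shape of the pieces.}
The measure $\nu$ is carried by $S\coloneqq[0,4]\times K$. Let $w$ be a word of $t$ indices $(a_k,\eps_k,v_k)$, with weight $p_w$ and composed map $\phi_w$. Write $u=(a_0,\dots,a_{t-1})$ and $K_u\coloneqq g_{a_0}\cdots g_{a_{t-1}}K$. Let $\phi_w^1$ be the first coordinate of $\phi_w$. It is affine in $x$, and its slope at $y=0$ depends only on $u$. We call this slope $\ell_u$.

Let $i$ be the last index with $a_i\ne0$. On $S$, every factor $\rho$ in $\phi_w^1$ is constant except the one at index $i$, which equals $\rho(\lambda^{t-1-i}y)$. This factor multiplies a quantity of size at most $4\cdot2^{t-1-i}\ell_u$. By \eqref{flat} we get $|\phi_w^1(x,y)-\phi_w^1(x,0)|\le4C_0\ell_u$ on $S$. The same bound is trivial if there is no such $i$. Thus
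\begin{equation}\label{shape}
\operatorname{diam}\phi_w^1(S)\le C_1\ell_u,\qquad\tfrac12\ell_u\le\partial_x\phi_w^1\le\ell_u\ \text{ on }S .
\end{equation}
The second bound also shows that appending a letter to $u$ multiplies $\ell_u$ by a number in $[\frac14,\frac12]$.

For $x\in\R$ define $R(x,u)\coloneqq[x-\ell_u,x+\ell_u]\times K_u$. For such a set $R$, let $bR$ be its horizontal dilation by the factor $b$ about $x$. Set $b_1\coloneqq3+C_1$. With $\omega$ as in \eqref{weakA}, we claim that
\begin{equation}\label{localA}
\nu(E)\le\omega\big(4|E|/|R|\big)\,\nu(b_1R)\qquad\text{for }R=R(x,u)\text{ and }E\subset3R .
\end{equation}
Indeed, \eqref{stat} gives $\nu(E)=\sum_wp_w\,\nu(S\cap\phi_w^{-1}E)$, where $w$ ranges over the words of length $t$. The sets $K_{u'}$ with $u'$ of length $t$ have null intersections, so only words whose letters $a_k$ spell $u$ contribute. For these, the Jacobian of $\phi_w$ on $S$ is at least $|R|/4$ by \eqref{shape}. Each term is thus at most $p_w\,\omega(4|E|/|R|)$. A word which contributes satisfies $\phi_w(S)\subset b_1R$, so such words have total weight at most $\nu(b_1R)$. This proves \eqref{localA}.

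\medskip

\noindent\emph{A covering property.}
Suppose that $R(x,u)$ and $R(x',u')$ intersect in positive measure and that $u'$ is not longer than $u$. Then $u'$ is a prefix of $u$, and $R(x,u)\subset3R(x',u')$. Given any family of these sets, select them greedily by increasing word length. This yields a countable subfamily $(R_i)$ with null intersections such that the sets $3R_i$ cover the whole family.

As in the Euclidean case, this gives the weak $(1,1)$ maximal inequality, and hence the differentiation theorem. For almost every $(x,y)\in S$, the average of the density $f$ over $R(x,u)$ tends to $f(x,y)$ as $u$ runs through the prefixes of the coding of $y$.

\medskip

\noindent\emph{The stopping time.}
Let $A\ge2$ and let $h$ be large. For almost every $(x,y)$ with $f(x,y)>Ah$, take the shortest prefix $u$ for which the average of $f$ over $R=R(x,u)$ exceeds $2h$. Fix $k_1$ with $2^{k_1}\ge b_1$. If $h\ge h_0$ for a suitable $h_0$, then $u$ has more than $k_1$ letters. Let $u^-$ be $u$ with its last $k_1$ letters removed. Then $b_1R\subset R(x,u^-)$, and the minimality of $u$ gives
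\begin{equation}\label{overshoot}
\nu(b_1R)\le2h|R(x,u^-)|\le C_2h|R| .
\end{equation}
Extract a subfamily $(R_i)$ as above. By Markov's inequality and \eqref{overshoot}, we have $|\{f>Ah\}\cap3R_i|\le C_2|R_i|/A$. Since the average of $f$ over $R_i$ exceeds $2h$, we also have $h|R_i|\le\nu(R_i\cap\{f>h\})$. With \eqref{localA} we conclude that
\[
\nu(f>Ah)\le C_2\,\omega(4C_2/A)\sum_ih|R_i|\le C_2\,\omega(4C_2/A)\,\nu(f>h).
\]
By absolute continuity, the prefactor is at most $\frac12$ when $A$ is large. Then $\nu(f>A^kh_0)\le2^{-k}$ for all $k$, and $\int f^p=\int f^{p-1}\dd\nu$ is finite whenever $1<A^{p-1}<2$.\qed

\subsection{Proof of Theorem~\ref{thm:smooth}}

Take $\chi=10$ and a triple $(\eta,c,\rho)$ from Theorem~\ref{thm:family}(i), with $\delta$ small. Then $0\le1-\rho_n\le\delta\lambda^n$ for all $n$. We add a coordinate $z$ from which the length $n$ of a run of zeros can be read at a resolution polynomial in $n$.

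Fix a $C^\infty$ function $\tilde\zeta\colon\R\to[0,1]$ which is supported in $(1,2)$ and equals $1$ on $[\frac43,\frac85]$. Set $\tilde\rho(0)\coloneqq1$ and
\[
\tilde\rho(z)\coloneqq1-\sum_{n\ge0}(1-\rho_n)\,\tilde\zeta(1/z-n)\qquad\text{for }z\in(0,1].
\]
The $n$-th term has $C^k$ norm at most $C_k\delta(n+2)^{2k}\lambda^n$. So $\tilde\rho$ is $C^\infty$, takes values in $[\frac12,1]$, and satisfies $|\tilde\rho'|\le\frac18$ if $\delta$ is small.

Choose an integer $N$ with $N^{1-\lambda}>16$, and numbers $\tau_1,\dots,\tau_N\in[\frac58,\frac{11}{16}]$. Add to $(a,\eps,v)$ an independent index $\iota$ which is uniform on $\{1,\dots,N\}$. Define
\[
\tilde\phi_{a,\eps,v,\iota}(x,y,z)\coloneqq
\begin{cases}
\big(\tfrac12x+\eps,\ g_0(y),\ \tfrac z{1+z}\big)&\text{if }a=0,\\[2pt]
\big(\tfrac12\tilde\rho(z)\,x+\eps+cv,\ g_a(y),\ \tfrac z{16}+\tau_\iota\big)&\text{if }a\in\{1,2\}.
\end{cases}
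\]
These maps form a $C^\infty$ system on $[0,4]\times[0,1]^2$. The Lipschitz constant is $1$ in the first line and at most $\frac34$ in the second, so the system contracts on average.

Let $Z_k$ be the third coordinate of the point coded by the indices at times $k,k+1,\dots$, and set $Z\coloneqq Z_0$. If $a_k\ne0$ then $1/Z_k\in[\frac43,\frac85]$. If $a_k=0$ then $1/Z_k=1+1/Z_{k+1}$. Hence $\tilde\rho(Z_{t+1})=\rho_n$ whenever an $n$-block starts at $t$. The first two coordinates of the stationary point are therefore the variables $(X,Y)$ of Section~\ref{sec:constr}. Moreover $X$ and $Z$ are independent given $\mathbf a$.

\medskip

We now choose $\tau=(\tau_1,\dots,\tau_N)$ so that $Z$ has a density given $\mathbf a$. We use the transversality argument of \cite{PS96}. Let $\tau$ be uniform on $[\frac58,\frac{11}{16}]^N$. Let $R_k$ be the number of nonzero letters among $a_0,\dots,a_{k-1}$, and fix $\mathbf a$ with $R_k/k\to1-\lambda$.

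Let $Z$ and $Z'$ be built from two independent sequences $(\iota_k)$ and $(\iota'_k)$. Let $\kappa$ be the first index $k$ with $a_k\ne0$ and $\iota_k\ne\iota'_k$. It is almost surely finite, and $\P(\kappa=k)\le N^{-R_k}$. All the maps acting on $z$ have derivative at least $\frac1{16}$. So on $\{\kappa=k\}$ we have
\[
|Z-Z'|\ge16^{-k}|Z_k-Z'_k|,\qquad Z_k-Z'_k=\tau_{\iota_k}-\tau_{\iota'_k}+\tfrac1{16}(Z_{k+1}-Z'_{k+1}).
\]
As functions of any one coordinate of $\tau$, the variables $Z_{k+1}$ and $Z'_{k+1}$ are nondecreasing and $\frac{16}{15}$-Lipschitz. Hence $Z_k-Z'_k$ increases in the coordinate $\tau_{\iota_k}$ at rate at least $\frac{14}{15}$. Averaging over $\tau$ and over the two sequences, we obtain for all $h>0$
\[
\frac1h\,\P\big(|Z-Z'|\le h\ \big|\ \mathbf a\big)\le40\sum_{k\ge0}16^kN^{-R_k}<\infty .
\]
Let $\beta$ be the law of $Z$ given $\mathbf a$ and $\tau$. We have
\[
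\big\|\beta*h^{-1}\ind_{[0,h]}\big\|_2^2\le h^{-1}\,\P\big(|Z-Z'|\le h\ \big|\ \mathbf a,\tau\big).
\]
By Fatou's lemma, for almost every $\tau$ the left-hand side stays bounded along some sequence $h\to0$. By weak compactness in $L^2$, the measure $\beta$ then has a density. By Fubini's theorem we can fix $\tau$ for which this holds for almost every $\mathbf a$.

\medskip

For this $\tau$, the pair $(X,Z)$ has a density given $\mathbf a$, and $Y$ is uniform on $K$. The stationary measure therefore has a density $\tilde f$. Its marginal $f(x,y)=\int_0^1\tilde f(x,y,z)\,\dd z$ satisfies \eqref{infinite}. Jensen's inequality gives $\int\Phi(\tilde f)\ge\int\Phi(f)=\infty$.\qed

\begin{thebibliography}{CFMZ26}

\bibitem[Blu00]{Blu00} C.~Bluhm, \emph{Liouville numbers, Rajchman measures, and small Cantor sets}, Proc. Amer. Math. Soc. \textbf{128} (2000).

\bibitem[CFMZ26]{CFMZ26} G.~Cheng, X.~Fang, X.~Ma and H.~Zhang, \emph{Absolute continuity and sharp integrability thresholds for algebraic Bernoulli convolutions outside the Salem case}, arXiv:2612.39357.

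\bibitem[Geh73]{Geh73} F.~W. Gehring, \emph{The $L^p$-integrability of the partial derivatives of a quasiconformal mapping}, Acta Math. \textbf{130} (1973).

\bibitem[HW]{HW} G.~H. Hardy and E.~M. Wright, \emph{An Introduction to the Theory of Numbers}, Oxford University Press.

\bibitem[Hut81]{Hut81} J.~E. Hutchinson, \emph{Fractals and self-similarity}, Indiana Univ. Math. J. \textbf{30} (1981).

\bibitem[JS26]{JS26} X.~Jin and T.~Sahlsten, \emph{Absolute continuity of projections and dimension conservation for self-similar sets and measures}, arXiv:2609.29301.

\bibitem[Kau81]{Kau81} R.~Kaufman, \emph{On the theorem of Jarn\'{\i}k and Besicovitch}, Acta Arith. \textbf{39} (1981).

\bibitem[Kit24]{Kit24} S.~Kittle, \emph{Absolutely continuous self-similar measures with exponential separation}, Ann. Sci. \'Ec. Norm. Sup\'er. \textbf{57} (2024).

\bibitem[KK26]{KK26} S.~Kittle and C.~Kogler, \emph{On $L^p$ density of self-similar measures and Bernoulli convolutions}, arXiv:2611.17277.

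\bibitem[PS96]{PS96} Y.~Peres and B.~Solomyak, \emph{Absolute continuity of Bernoulli convolutions, a simple proof}, Math. Res. Lett. \textbf{3} (1996).

\bibitem[Shm14]{Shm14} P.~Shmerkin, \emph{On the exceptional set for absolute continuity of Bernoulli convolutions}, Geom. Funct. Anal. \textbf{24} (2014).

\bibitem[SS16]{SS16} P.~Shmerkin and B.~Solomyak, \emph{Absolute continuity of self-similar measures, their projections and convolutions}, Trans. Amer. Math. Soc. \textbf{368} (2016).

\bibitem[SV19]{SV19} K.~Simon and L.~V\'ag\'o, \emph{Singularity versus exact overlaps for self-similar measures}, Proc. Amer. Math. Soc. \textbf{147} (2019).

\bibitem[Sol95]{Sol95} B.~Solomyak, \emph{On the random series $\sum\pm\lambda^n$ (an Erd\H{o}s problem)}, Ann. of Math. \textbf{142} (1995).

\bibitem[Spa12]{Spa12} E.~Spadaro, \emph{Nondoubling $A_\infty$ weights}, Adv. Calc. Var. \textbf{5} (2012).

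\bibitem[Var19]{Var19} P.~P. Varj\'u, \emph{Absolute continuity of Bernoulli convolutions for algebraic parameters}, J. Amer. Math. Soc. \textbf{32} (2019).

\end{thebibliography}

\end{document}
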